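\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\textbf{Coupling local and nonlocal evolution equations across a moving interface}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove existence, uniqueness, conservation of mass and a comparison principle for the gradient flow that couples local and nonlocal diffusion, when the interface between the two regions moves. No regularity in time is required: the interface may be, locally, any graph that is Lipschitz in space and measurable in time. This condition may fail on a set of zero $N$-dimensional parabolic Hausdorff measure, so changes of topology are allowed. The dimension $N$ is sharp for uniqueness. We also show that solutions depend continuously, in $C([0,T];L^1)$, on the weak limit of the local region. This identifies the limit of rapidly oscillating interfaces and gives solutions to a class of free boundary problems.
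\end{abstract}

\noindent 2020 \textit{Mathematics Subject Classification.} 35K65, 35R37, 35A02, 45K05.

\section{Introduction and main results}

The heat equation smooths a discontinuity at once. The nonlocal equation $u_t=J*u-u$, with an integrable kernel, leaves it where it is. G\'arriz, Quir\'os and Rossi \cite{GQR} coupled these two kinds of diffusion through an energy that is local in one region and nonlocal in the rest, and studied its gradient flow. At the end of their paper they ask for existence and uniqueness when the interface depends on time, and they propose to look at free boundary problems.

The difficulty is that the domain of the energy then changes with time. An advancing local region takes in values that have no derivatives. The solution jumps across the interface, energy is lost there, and the difference of two solutions cannot be used as a test function. In the present paper we solve the problem for motions that are only measurable in time.

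\subsection{The model}
Let $\Omega$ be $\R^N$ (Cauchy problem) or an open subset of $\R^N$ (Neumann problem). At each time $t\ge0$ it is divided into an open set $\Omega_\ell(t)$ and its complement $\Omega_{n\ell}(t)$. Let $J\ge0$ be even with $\int J=1$, and let $\alpha\ge0$. The energy of \cite{GQR} becomes
$$
E_t(u)=\int_{\Omega_\ell(t)}\frac{|\nabla u|^2}{2}+\frac\alpha2\int_{\Omega_{n\ell}(t)}\int_\Omega J(x-y)(u(y)-u(x))^2\dd y\dd x .
$$
If $\chi(\cdot,t)$ is the indicator function of $\Omega_\ell(t)$, its gradient flow is formally
\begin{equation}\label{eq:main}
u_t=\dv(\chi\nabla u)+L_tu,\qquad u(\cdot,0)=u_0,
\end{equation}
where
$$
\begin{gathered}
L_tu(x)=\int K(x,y,t)(u(y)-u(x))\dd y,\\
K(x,y,t)=\alpha J(x-y)\one_\Omega(x)\one_\Omega(y)\big(2-\chi(x,t)-\chi(y,t)\big).
\end{gathered}
$$
We pose \eqref{eq:main} in all of $\R^N$. In the Neumann case nothing happens outside $\Omega$.

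We will allow $\chi$ to be any Borel function $\R^N\times[0,\infty)\to[0,1]$, and call it a \emph{weight}. In general, $\Omega_\ell(t)$ denotes the open set of points near which $\chi(\cdot,t)$ has a positive lower bound. Gradients are extended by zero outside $\Omega_\ell(t)$.

\subsection{Admissible motions}
A \emph{cone} is a set $\cC=\bigcup_{r>0}B(re,\kappa r)$ with $|e|=1$ and $0<\kappa<1$. A \emph{chart} at $(x_0,t_0)$ consists of an open ball $\cB\ni x_0$, an interval $\cI\ni t_0$ that is open in $[0,\infty)$, and a cone $\cC$, such that
\begin{equation}\label{eq:cone}
\chi(x,t)\le\chi(y,t)\qquad\text{if }x,y\in\cB,\quad y-x\in\cC,\quad t\in\cI .
\end{equation}
Let $\Sigma$ be the closed set of points that have no chart. We write $\cP^d(A)=0$ if $A$ can be covered by cylinders $B(x_i,r_i)\times(t_i-r_i^2,t_i+r_i^2)$ with $\sum r_i^d$ as small as we wish.

\begin{Definition}
The weight $\chi$ is \emph{admissible} if $\cP^N(\Sigma)=0$.
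\end{Definition}

Condition \eqref{eq:cone} never compares the values of $\chi$ at different times. The following regions are admissible.
\begin{itemize}
\item $\Omega_\ell(t)=\{x_N<s(x',t)\}$, with $s$ Borel and uniformly Lipschitz in $x'$.
\item A bounded Lipschitz domain translated along any continuous path, for instance a Brownian one.
\item $\Omega_\ell(t)=\{\phi(\cdot,t)>0\}$, with $\phi$ and $\nabla_x\phi$ continuous and $\{\phi=0,\ \nabla_x\phi=0\}$ countable. Components may appear, merge, split and vanish.
\end{itemize}

\subsection{The Cauchy and Neumann problems}
We ask that convex functions of a solution be subsolutions.

\begin{Definition}\label{def:sol}
Let $u_0\in L^1\cap L^\infty(\R^N)$. A \emph{solution} of \eqref{eq:main} is a bounded function $u\in L^\infty(\R_+;L^2(\R^N))$ such that $u(t)\in H^1_{\rm loc}(\Omega_\ell(t))$ for a.e.\ $t$, $\iint\chi|\nabla u|^2<\infty$, and
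\begin{equation}\label{eq:entropy}
\iint\Big(\beta(u)\varphi_t-\chi\nabla\beta(u)\cdot\nabla\varphi+\beta'(u)L_tu\,\varphi\Big)+\int\beta(u_0)\varphi(\cdot,0)\ge0
\end{equation}
for all convex $\beta\in C^1(\R)$ and all $0\le\varphi\in C_c^\infty(\R^N\times[0,\infty))$.
\end{Definition}

The choices $\beta(u)=\pm u$ give the usual weak formulation. For a fixed interface the gradient flow of \cite{GQR} satisfies \eqref{eq:entropy}, as one sees by testing with $\beta'(u)\varphi$.

To see what the definition says, suppose that the interface is smooth and that $u$ is smooth on each side, with traces $u_\ell$ and $u_{n\ell}$. Let $\eta$ be the normal pointing to $\Omega_{n\ell}$ and $v_\eta$ the normal velocity. On the interface, \eqref{eq:entropy} reads $v_\eta(\beta(u_\ell)-\beta(u_{n\ell}))+\beta'(u_\ell)\partial_\eta u\le0$. This holds for all convex $\beta$ exactly when
\begin{equation}\label{eq:transmission}
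\begin{cases}
\partial_\eta u=v_\eta\,(u_{n\ell}-u_\ell)&\text{where }v_\eta\ge0,\\
\partial_\eta u=0\ \text{ and }\ u_{n\ell}=u_\ell&\text{where }v_\eta<0.
\end{cases}
\end{equation}
Thus an advancing local region absorbs the mass that it meets, and a receding one leaves its own boundary values behind. The weak formulation alone would not determine these values. For rough motions \eqref{eq:transmission} has no meaning, but \eqref{eq:entropy} still does. Our main result is the following.

\begin{Theorem}\label{thm:main}
Let $\chi$ be admissible and $u_0\in L^1\cap L^\infty(\R^N)$. Then \eqref{eq:main} has a unique solution. It belongs to $C([0,\infty);L^1(\R^N))$, depends linearly on $u_0$, and satisfies
$$
\int u(t)=\int u_0,\qquad \|u(t)\|_{L^p}\le\|u_0\|_{L^p}\quad(1\le p\le\infty).
$$
If $u_0\ge v_0$, the corresponding solutions satisfy $u\ge v$.
\end{Theorem}

The solution map therefore extends by continuity to data in $L^1(\R^N)$. We use this extension from now on.

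\subsection{Dependence on the interface}

\begin{Theorem}\label{thm:stab}
Let $\chi_n$ and $\chi$ be admissible, with $\chi_n\rightharpoonup\chi$ weakly-$*$ in $L^\infty$. Assume that, outside a closed $\cP^N$-null set, every point has a chart common to $\chi$ and to all $\chi_n$ with $n$ large. Then, for every $u_0\in L^1(\R^N)$ and $T>0$, the corresponding solutions satisfy
$$
\sup_{0\le t\le T}\|u_n(t)-u(t)\|_{L^1(\R^N)}\to0 .
$$
\end{Theorem}

Three choices of $\chi_n$ are worth noting.
\begin{itemize}
\item For $\chi_n=\max\{\chi,1/n\}$ we obtain convergence of the vanishing viscosity method.
\item Let $\chi$ be an indicator function, continuous in time with values in $L^1_{\rm loc}$, with $\Sigma=\emptyset$. The choice $\chi_n(x,t)=\chi(x,\lfloor nt\rfloor/n)$ shows that $u$ is the limit of compositions of gradient flows with frozen interfaces.
\item The indicator functions of $\{\chi(x,t)>nt-\lfloor nt\rfloor\}$ converge weakly to $\chi$ and share its charts. Hence every admissible weight describes a limit of rapidly oscillating sharp interfaces.
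\end{itemize}

We turn to free boundaries. It is suggested in \cite{GQR} to look for an interface by imposing conservation of mass and continuity across it. By \eqref{eq:transmission}, a piecewise smooth solution has both properties for every receding interface, so a law for the motion has to be added. Fix a cone $\cC$ and $T>0$. Let $\mathcal W$ be the set of weights on $\R^N\times[0,T]$ that satisfy \eqref{eq:cone} everywhere, with the weak-$*$ topology.

\begin{Corollary}\label{cor:fb}
Let $\Phi:C([0,T];L^1(\R^N))\to\mathcal W$ be continuous and let $u_0\in L^1(\R^N)$. There is a function $u$ that solves \eqref{eq:main} in $[0,T]$ with $\chi=\Phi(u)$.
\end{Corollary}

An example is $\Omega_\ell(t)=\{x_N<s(x',t,\int g\,u(t))\}$, where $g\in L^\infty$ and $s$ is Borel, uniformly Lipschitz in $x'$ and continuous in its last argument.

\subsection{Sharpness}
It is not enough that each $\Omega_\ell(t)$ be smooth, and the dimension $N$ in the definition of admissibility cannot be increased.

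\begin{Theorem}\label{thm:sharp}
Let $\Omega=\R^N$ and $d>N$. There is a motion for which each $\Omega_\ell(t)$ is one of the half-spaces $\{\pm x_N>0\}$, $\cP^d(\Sigma)=0$, and \eqref{eq:main} has two different solutions with the same datum $u_0\in L^1\cap L^\infty$. Both are limits of solutions of admissible problems.
\end{Theorem}

\subsection{Precedents}
Couplings across a fixed interface have been studied extensively; see \cite{GQR,ABR,Kr,RR,SOR} and the survey \cite{DLSTY}. For parabolic equations with variable domains we refer to \cite{BDSS,BHL,CNO,GS,OR}. These works deal mainly with Dirichlet conditions, where nothing is stored outside the domain, and their uniqueness results use monotonicity or some regularity of the motion. Reflection at a moving boundary is studied in \cite{BCS}. The uniqueness theories for degenerate diffusion in \cite{CK,LL} ask for Lipschitz or Sobolev regularity in space of the square root of the diffusion coefficient, which excludes an interface. To our knowledge, Theorems \ref{thm:main} and \ref{thm:stab} are new even for $\alpha=0$.

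Inequalities like \eqref{eq:entropy} go back to Kruzhkov \cite{Kz}, and to Carrillo \cite{Ca} for degenerate diffusion. We follow DiPerna \cite{DP} and Eymard, Gallou\"et and Herbin \cite{EGH} in deducing compactness from uniqueness in a larger class. We also use De Giorgi's truncations, and Whitney smoothing and integration along a cone direction as in Stein's extension theorem \cite{St}.

The new ingredient, which replaces the doubling of variables, is Proposition \ref{prop:key}. At the end of any short time interval, the solution is close to a function that is a valid test function during the whole interval. The error is controlled by the bulk dissipation and an \emph{arbitrarily small} fraction of the total loss of energy. To prove it, we choose at each point a length scale adapted to the time that this point spends in the local region.

\medskip
The paper is organized as follows. Section \ref{sec:prelim} introduces generalized solutions and Section \ref{sec:key} contains the key estimate. We prove uniqueness in Section \ref{sec:uniq}, existence and stability in Section \ref{sec:exist}, and sharpness in Section \ref{sec:sharp}. Section \ref{sec:comments} lists some open questions.

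\section{Preliminaries}\label{sec:prelim}

\subsection{Generalized solutions}
Let $u=u(x,t,\theta)$ be bounded, where $\theta$ ranges over a probability space $\Theta$. We write $\av{\cdot}$ for the mean in $\theta$, and put $\bar u=\av u$ and
$$
f(x,t,\theta)=\int K(x,y,t)\big(\bar u(y,t)-u(x,t,\theta)\big)\dd y .
$$
Note that $f$ is bounded. We call $u$ a \emph{generalized solution} if the following hold:
\begin{itemize}
\item $\av{u^2}\in L^\infty(\R_+;L^1(\R^N))$;
\item for a.e.\ $t$, the restriction of $u(t)$ to $\Omega_\ell(t)$ does not depend on $\theta$ and is in $H^1_{\rm loc}$, and $\iint\chi|\nabla u|^2<\infty$;
\item \eqref{eq:entropy} holds with $\av{\beta(u)}$ and $\av{\beta'(u)f}$ in place of $\beta(u)$ and $\beta'(u)L_tu$.
\end{itemize}
Solutions are the generalized solutions that do not depend on $\theta$. The total loss of energy is the nonnegative measure
$$
\mu=-\partial_t\av{u^2}+\dv(\chi\nabla u^2)+2\av{uf}.
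$$
If $0\le\beta''\le2$, both $\beta(u)$ and $u^2-\beta(u)$ are convex. Hence, for Lipschitz $\zeta(x)\ge0$ with compact support,
\begin{equation}\label{eq:slices}
-\int_{\R^N\times(s,t)}\zeta\dd\mu\ \le\ \int\zeta\av{\beta(u)}\Big|_s^t+\int_s^t\!\!\int\big(\chi\nabla\beta(u)\cdot\nabla\zeta-\zeta\av{\beta'(u)f}\big)\ \le\ 0
\end{equation}
for all $s<t$ outside a null set. By a density argument this set can be chosen independent of $\beta$ and $\zeta$. We include in it the times charged by $\mu$, and call the remaining times \emph{good}.

For affine $\beta$ the middle term of \eqref{eq:slices} vanishes. In particular, $\bar u$ has a weakly continuous representative with $\bar u(0)=u_0$. Using also \eqref{eq:entropy} with $\beta(u)=u^2$, we get
\begin{equation}\label{eq:initial}
\av{|u(t)-u_0|^2}\to0\quad\text{in }L^1_{\rm loc}\text{ as }t\to0\text{ through good times.}
\end{equation}

\subsection{Charts and cut-off functions}
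In a chart, $\chi(x,t)>0$ implies $(x+\cC)\cap\cB\subset\Omega_\ell(t)$. So, within $\cB$, the sets $\{\chi(\cdot,t)>0\}$ and $\Omega_\ell(t)$ differ by at most one point on each line parallel to $e$, hence by a null set. In each chart we fix a mollifier $0\le\psi\in C_c^\infty(\cC)$ with $\int\psi=1$.

If $A$ is compact and $\cP^N(A)=0$, there are Lipschitz functions $0\le\xi_\delta\le1$, equal to $1$ near $A$, such that
\begin{equation}\label{eq:cutoff}
\iint\big(\xi_\delta+|\partial_t\xi_\delta|+|\nabla\xi_\delta|^2\big)\le C\delta .
\end{equation}
Indeed, take the maximum of the standard cut-offs of a finite cover with $\sum r_i^N<\delta$.

\section{The key estimate}\label{sec:key}

In this section $u$ is a generalized solution and $(\cB,\cI,\cC)$ is a chart. The interval $I=[t_0,t_1]\subset\cI$ has good end points and small length $\tau$. We work near a compact subset of $\cB$. All our constructions move points by amounts that tend to zero with $\tau$, so they never leave $\cB$.

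\subsection{A local length scale}
Define
$$
a(x)=\Big(\int_I\chi(x,t)\dd t\Big)^{1/2},\qquad \rho(x)=\inf_{r\ge0}\{a(x-re)+r\}.
$$
The function $a$ is the diffusion length available at $x$ during $I$, and $\rho$ is a Lipschitz minorant of it. Since $\rho\le a\le\sqrt\tau$, only $r\le\sqrt\tau$ matters in the infimum. Put
$$
O=\{\rho>0\},\qquad U=\{0<\rho<a\},\qquad \pi x=x+3\rho(x)e .
$$

\begin{Lemma}\label{lem:rho}
{\rm(a)} The functions $a$ and $\rho$ are nondecreasing along $\cC$, $\rho$ is $\kappa^{-1}$-Lipschitz, and for $s\ge0$
\begin{equation}\label{eq:rho}
\min\{\rho(x)+s,\,a(x)\}\le\rho(x+se)\le\rho(x)+s .
\end{equation}
{\rm(b)} The set $O$ is open, $O+\cC\subset O$, $|\partial O|=0$, and $\chi=0$ a.e.\ in $O^c\times I$.

\noindent{\rm(c)} For measurable $A\subset O$ and $h\in L^2$,
$$
\int_A|h\circ\pi|^2\le\int_{\pi(A)}|h|^2,\qquad \int_{A\cap U}|h\circ\pi|^2\le\frac14\int_{\pi(A)}|h|^2 .
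$$
\end{Lemma}

\begin{proof}
Monotonicity follows from \eqref{eq:cone}. In the infimum that defines $\rho(x+se)$, the values $r\ge s$ give $\rho(x)+s$ and the values $r<s$ give at least $a(x)$. This proves \eqref{eq:rho}. If $s>|x-y|/\kappa$, then $y+se\in x+\cC$, so $\rho(x)\le\rho(y+se)\le\rho(y)+s$. This proves (a).

If $a(x)>0$ or $x\in\partial O$, then $x+se\in O$ for $s>0$. Hence $\{a>0\}\setminus O$ and $\partial O$ meet each line parallel to $e$ at most once, which gives (b).

By \eqref{eq:rho}, $0\le\partial_e\rho\le1$, and $\partial_e\rho=1$ a.e.\ in $U$. So on each such line $\pi$ is an increasing Lipschitz map, whose derivative is at least $1$ and equals $4$ a.e.\ in $U$. This gives (c).
\end{proof}

\subsection{Approximation by a test function}

\begin{Proposition}\label{prop:key}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ with the following property. Let $F$ be compact and $V$ open, with $F\subset V\Subset\cB$, and set
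$$
\mu_I=\mu(V\times I),\qquad D_I=\tau^2+\int_I\int_V\chi|\nabla u|^2 .
$$
If $\tau$ is small enough, depending on $F$, $V$ and $\varepsilon$, there is a function $w(x)$, locally Lipschitz in $O$ near $F$, such that
\begin{align}
\int_{O\cap F}\big(\av{|u(t_1)-w|^2}+a^2|\nabla w|^2\big)&\le\varepsilon\mu_I+C_\varepsilon D_I,\label{eq:keyA}\\
\int_{O\cap F}\av{|u(t)-w|^2}&\le C(\mu_I+D_I)\quad\text{for all good }t\in I.\label{eq:keyB}
\end{align}
The constants $C$ and $C_\varepsilon$ do not depend on $F$, $V$ or $I$.
\end{Proposition}

\begin{proof}
We write $\|\cdot\|$ for the $L^2$ norm on the intersection of $O$ with a neighbourhood of $F$ in $V$. This neighbourhood may grow slightly from the left to the right of an inequality.

\smallskip
\emph{Step 1. A family of balls.} For $x\in O$, with $\rho=\rho(x)$, let
$$
x^+=x-\tfrac34\rho e,\qquad c(x)=x-\tfrac12\rho e,\qquad B_x=B\big(c(x),\tfrac\kappa4\rho\big),
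$$
and let $B_x^*$ be the convex hull of $B_x\cup B_{\pi x}$. We have $B_x\subset(x^++\cC)\cap(x-\cC)$. Together with \eqref{eq:rho}, this gives
\begin{equation}\label{eq:sandwich}
\chi(x^+,t)\le\chi(y,t)\le\chi(x,t)\ \text{ for }y\in B_x,\qquad a(x^+)\ge\rho(x^+)\ge\rho/4 .
\end{equation}
Since $\rho\le\rho(\pi x)\le4\rho$, we have $(\pi x)^+=x+se$ with $s\ge0$. Therefore $B_{\pi x}\subset y+\cC$ for every $y\in B_x$, and $\chi(x^+,t)\le\chi((\pi x)^+,t)$.

Let $\zeta_x$ be a smooth cut-off supported in $B_x$, equal to $1$ on the concentric ball $\frac12B_x$, obtained by rescaling a fixed one. Let $\|\cdot\|_x$ be the $L^2$ norm for the probability measure proportional to $\zeta_x(y)\dd y\dd\theta$, and let $m(x,t)$ be the mean of $u(t)$ for this measure. The function $m(x,\cdot)$ is absolutely continuous. Define $d,b\ge0$ by
$$
d(x)^2=\tau^2+\rho^{-N}\int_I\int_{B_x^*}\chi|\nabla u|^2,\qquad b(x)^2=d(x)^2+\rho^{-N}\mu(B_x^*\times I).
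$$
For $y\in B_x^*$ we have $|y-x|\le4\rho$ and $\rho/4\le\rho(y)\le C\rho$. Fubini's theorem then gives
\begin{equation}\label{eq:db}
\|d\|^2\le CD_I,\qquad\|b\|^2\le C(\mu_I+D_I).
\end{equation}

Let $y\in B_x$. On the convex hull of $y$ and $B_{\pi x}$ we have $\chi(\cdot,t)\ge\chi(y,t)$. The usual potential estimate on this hull (as in \cite[Lemma 7.16]{GT}) gives, for a.e.\ $t$ and $y$,
$$
\chi(y,t)^{1/2}|u(y,t)-m(\pi x,t)|\le C\int_{B_x^*}\frac{(\chi^{1/2}|\nabla u|)(y',t)}{|y-y'|^{N-1}}\dd y' .
$$
By Young's inequality for convolutions,
\begin{equation}\label{eq:poincare}
\int_{B_x}\chi\,|u-m(\pi x,t)|^2\le C\rho^2\int_{B_x^*}\chi|\nabla u|^2\quad\text{for a.e. }t\in I.
\end{equation}

Put $\gamma_s(x)=\|u(s)-m(\pi x,s)\|_x$. We use \eqref{eq:sandwich} and \eqref{eq:poincare} at the point $\pi^jx$, together with $\chi(x^+,s)\le\chi((\pi^jx)^+,s)$ and $\rho(\pi^jx)\le4^j\rho$. This yields
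$$
\int_I\chi(x^+,s)\gamma_s(\pi^jx)^2\dd s\le C16^j\rho^2d(\pi^jx)^2 .
$$
On the other hand, $\int_I\chi(x^+,s)\dd s\ge\rho^2/16$. So for each $n\ge0$ there is a good time $s=s(x,n)\in I$ such that
\begin{equation}\label{eq:goodtime}
\sum_{j=0}^n\gamma_s(\pi^jx)\le C_n\sum_{j=0}^nd(\pi^jx).
\end{equation}

\emph{Step 2. Oscillation in time.} Let $R_s(x)$ be the range of $m(x,\cdot)$ on $[s,t_1]$ and $\omega_s(x)$ its length. Write $\omega=\omega_{t_0}$.

Fix a good $s\in I$ and apply \eqref{eq:slices} with $\zeta=\zeta_x$ and $\beta=\dist(\cdot,R_s(\pi x))^2$. For $t\in[s,t_1]$ we have $|\beta'(u)|\le2|u-m(\pi x,t)|$. Hence, by \eqref{eq:poincare},
$$
\int\big|\chi\nabla\beta(u)\cdot\nabla\zeta_x\big|\le C\int_{B_x^*}\chi|\nabla u|^2 .
$$
Let $X$ be the supremum of $\|\dist(u(t),R_s(\pi x))\|_x$ over good $t\in[s,t_1]$. Since $f$ is bounded, the right inequality in \eqref{eq:slices} gives $X^2\le\gamma_s(x)^2+Cd(x)^2+C\tau X$. Therefore
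\begin{equation}\label{eq:forward}
\|\dist(u(t),R_s(\pi x))\|_x\le C(\gamma_s(x)+d(x))\quad\text{for good }t\in[s,t_1].
\end{equation}
It is essential that $\mu$ does not appear here.

Now repeat the argument with $R_{t_0}(\pi x)$ in place of $R_s(\pi x)$, starting at the time $s=s(x,0)$. For $t<s$ use the left inequality in \eqref{eq:slices}. We get
\begin{equation}\label{eq:both}
\|\dist(u(t),R_{t_0}(\pi x))\|_x\le Cb(x)\quad\text{for all good }t\in I.
\end{equation}

If $x\in O\setminus U$, then $a(x)=\rho$, and \eqref{eq:sandwich} gives $\int_I\int_{B_x}\chi\le C\rho^{N+2}$. The weak formulation and the Cauchy--Schwarz inequality then give
$$
\omega(x)\le C\rho^{-N-1}\int_I\int_{B_x}\chi|\nabla u|+C\tau\le Cd(x).
$$
For $x\in U$ we apply Jensen's inequality in \eqref{eq:forward} and \eqref{eq:both}. With the notation $Ph=\one_U\cdot(h\circ\pi)$, the two cases together read
\begin{equation}\label{eq:recursion}
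\omega\le P\omega+Cb,\qquad\omega_s\le P\omega_s+C(\gamma_s+d)\qquad\text{in }O.
\end{equation}
Finally, let $q_t(x)=\|u(t)-m(x,t_1)\|_x$. From \eqref{eq:forward} and \eqref{eq:both} we also get
\begin{equation}\label{eq:q}
q_t\le\omega\circ\pi+Cb,\qquad q_{t_1}\le\omega_s\circ\pi+C(\gamma_s+d).
\end{equation}

\emph{Step 3. Iteration.} By Lemma \ref{lem:rho}(c), $\|Ph\|\le\frac12\|h\|$. We iterate the first inequality in \eqref{eq:recursion} $k=\lceil\log_2(1/\tau)\rceil$ times. Points move by at most $3k\sqrt\tau$. Since $\omega$ is bounded, the remainder $P^k\omega$ has norm at most $C\tau$. Using \eqref{eq:db} and \eqref{eq:q}, we obtain
\begin{equation}\label{eq:omega}
\|\omega\|^2+\|q_t\|^2\le C(\mu_I+D_I)\quad\text{for all good }t\in I.
\end{equation}

Next fix $n$ and $x$, and take $s=s(x,n)$. Insert the second inequality of \eqref{eq:recursion} $n$ times in the second inequality of \eqref{eq:q}. By \eqref{eq:goodtime} and $\omega_s\le\omega$,
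$$
q_{t_1}(x)\le(P^n\omega)(\pi x)+C_n\sum_{j=0}^nd(\pi^jx).
$$
This inequality no longer involves $s$, and integrating it gives
\begin{equation}\label{eq:qsmall}
\|q_{t_1}\|^2\le C4^{-n}(\mu_I+D_I)+C_nD_I .
\end{equation}

\emph{Step 4. Smoothing at the scale $\rho$.} Since $\rho$ is $\kappa^{-1}$-Lipschitz, $O$ has a Whitney cover by balls $B_i=B(y_i,\kappa\rho(y_i)/100)$ with bounded overlap. There is a smooth partition of unity $\varphi_i$, subordinate to it, with $|\nabla\varphi_i|\le C/\rho(y_i)$. Let
$$
w_0=\sum_i\frac{\varphi_i}{|B_i|}\int_{B_i}\bar u(t_1).
$$
The map $c$ is a bijection of $O$ whose derivative along $e$ lies in $[\frac12,1]$, and $\rho(x)/2\le\rho(c(x))\le\rho(x)$. Let $y\in B_i$ and $x=c^{-1}(y)$. Every $B_j$ that meets $B_i$ is contained in $B(y,\kappa\rho(y)/8)\subset\frac12B_x$ and has radius comparable to $\rho(x)$. Hence
$$
\begin{gathered}
|w_0-m(x,t_1)|+\rho|\nabla w_0|\le Cq_{t_1}(x)\quad\text{in }B_i,\\
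\int_{B_i}\av{|u(t)-m(x,t_1)|^2}\le C|B_i|\,q_t(x)^2 .
\end{gathered}
$$
Averaging over $y\in B_i$ and adding in $i$, we find
\begin{equation}\label{eq:w0}
\big\|\av{|u(t)-w_0|^2}^{1/2}\big\|+\|\rho\nabla w_0\|\le C\big(\|q_t\|+\|q_{t_1}\|\big).
\end{equation}

\emph{Step 5. From $\rho$ to $a$.} The function $a$ can be much larger than $\rho$, so we must modify $w_0$. Take a smooth $h$ with $h=0$ on $(-\infty,\frac12]$ and $h=1$ on $[1,\infty)$. For $x\in O$ define
$$
\vartheta(x,r)=h\Big(\frac{\rho(x+re)}r\Big),\qquad w(x)=w_0(x)+\int_0^\infty\vartheta(x,r)\,\partial_ew_0(x+re)\dd r .
$$
By \eqref{eq:rho}, $\rho(x+re)\ge r$ when $r\le a(x)$. Thus $\vartheta=1$ for $r\le a(x)$, while $\vartheta=0$ for $r\ge2\rho(x+re)$. The first derivatives of $\vartheta$ are bounded by $C/r$ and vanish unless $a(x)<r<2\rho(x+re)$. So $w$ is locally Lipschitz in $O$, and an integration by parts in $r$ gives
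$$
\nabla w(x)=\int_0^\infty\big(\nabla_x\vartheta\;\partial_ew_0(x+re)-\partial_r\vartheta\;\nabla w_0(x+re)\big)\dd r .
$$
Consequently
$$
|w-w_0|+a|\nabla w|\le CH,\qquad H(x):=\int_0^\infty\one_{\{r<2\rho(x+re)\}}|\nabla w_0(x+re)|\dd r .
$$
Let $M_e$ be the one-dimensional Hardy--Littlewood maximal operator in the direction $e$, which is bounded in $L^2$. For $g\ge0$ supported in $O\cap F$,
$$
\int gH=\int|\nabla w_0(y)|\int_0^{2\rho(y)}g(y-re)\dd r\dd y\le C\int\rho\,|\nabla w_0|\,M_eg ,
$$
where only points $y$ within $2\sqrt\tau$ of $F$ count. By duality, $\|H\|_{L^2(O\cap F)}\le C\|\rho\nabla w_0\|$. Now \eqref{eq:keyB} follows from \eqref{eq:w0} and \eqref{eq:omega}. Estimate \eqref{eq:keyA} follows from \eqref{eq:w0} with $t=t_1$ and \eqref{eq:qsmall} with $n$ large.
\end{proof}

\section{Uniqueness}\label{sec:uniq}

Let $u$ and $v$ be generalized solutions for the same weight, with nonlocal terms $f$ and $g$. We regard them as independent variables on the product of their probability spaces, and put
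$$
z=\bar u-\bar v,\qquad W=\av{|u-v|^2}=\av{u^2}+\av{v^2}-2\bar u\bar v\ge z^2 .
$$

\subsection{The local inequality}

\begin{Proposition}\label{prop:kato}
In the sense of distributions in $(\R^N\times\R_+)\setminus\Sigma$,
$$
\Lambda:=\partial_tW-2\dv(\chi z\nabla z)-2\av{(u-v)(f-g)}\le0 .
$$
\end{Proposition}

\begin{proof}
We work in a chart. Here $\mu$, $\mu_I$ and $D_I$ denote the sums of the corresponding quantities for $u$ and $v$, and good times are good for both. For Lipschitz $\zeta\ge0$ with compact support in $\cB$ and good times $s<t$, write
$$
\Lambda(\zeta;s,t)=\int\zeta W\Big|_s^t+2\int_s^t\!\!\int\big(\chi z\nabla z\cdot\nabla\zeta-\zeta\av{(u-v)(f-g)}\big).
$$

\emph{Step 1. A short interval.} Let $F$ be a compact neighbourhood of $\supp\zeta$, and let $V$ and $I$ be as in Proposition \ref{prop:key}. The set $O$ is the same for $u$ and $v$.

By Lemma \ref{lem:rho}(b), the interior of $O^c$ has full measure in $O^c$, and the flux vanishes there. In this set $\partial_t\bar u=\bar f$ and $\partial_t\av{u^2}\le2\av{uf}$, and likewise for $v$. Hence $\partial_tW\le2\av{(u-v)(f-g)}$ there, and the contribution of $O^c$ to $\Lambda(\zeta;t_0,t_1)$ is nonpositive.

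Let $w$ be the difference of the functions given by Proposition \ref{prop:key} for $u$ and for $v$. In $O$ we have
$$
W(t_1)-W(t_0)\le\av{|(u-v)(t_1)-w|^2}+2w\,(z(t_1)-z(t_0)).
$$
We claim that $\zeta w\one_O$ may be used in the weak formulation for $z$ on $I$. Indeed, the smooth functions $w_\delta(x)=\int(w\one_O)(x+\delta y)\psi(y)\dd y$ converge to $w\one_O$ in $L^2(\supp\zeta)$. Since $O+\cC\subset O$ and $a$ is nondecreasing along $\cC$, for $x\in O$ we have
$$
a(x)|\nabla w_\delta(x)|\le\int(a|\nabla w|)(x+\delta y)\psi(y)\dd y .
$$
The right-hand side converges in $L^2$, and $\nabla w_\delta\to\nabla w$ a.e.\ in $O$. So $a\nabla w_\delta\to a\nabla w$ in $L^2(O\cap\supp\zeta)$. As $\int_I\chi\dd t=a^2$, the claim follows.

We obtain
$$
\begin{aligned}
\Lambda(\zeta;t_0,t_1)\le{}&\int_O\zeta\av{|(u-v)(t_1)-w|^2}-2\int_I\!\int_O\zeta\chi\nabla z\cdot\nabla w\\
&+2\int_I\!\int_O\chi(z-w)\nabla z\cdot\nabla\zeta-2\int_I\!\int_O\zeta\av{(u-v-w)(f-g)} .
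\end{aligned}
$$
By \eqref{eq:keyA}, after renaming $\varepsilon$, the first two terms are at most $\|\zeta\|_\infty(\varepsilon\mu_I+C_\varepsilon D_I)$. By \eqref{eq:keyB}, the last two are at most $C_\zeta\tau^{1/2}(\tau+\mu_I+D_I)$.

\smallskip
\emph{Step 2. The positive part of $\Lambda$ is absolutely continuous.} Add these estimates over a partition of $[s,t]$ by good times. Let the mesh tend to zero, and then let $V$ shrink to $\supp\zeta$. We get
$$
\Lambda(\zeta;s,t)\le\|\zeta\|_\infty\,\lambda_\varepsilon\big(\supp\zeta\times(s,t)\big),\qquad\lambda_\varepsilon:=\varepsilon\mu+C_\varepsilon\chi\big(|\nabla u|^2+|\nabla v|^2\big).
$$
Apply this to each of the functions $\min\{(\zeta-k\delta)_+,\delta\}$, $k\ge0$, whose sum is $\zeta$, and let $\delta\to0$. The result is $\Lambda(\zeta;s,t)\le\int_{\R^N\times(s,t)}\zeta\dd\lambda_\varepsilon$. Thus $\Lambda\le\lambda_\varepsilon$ as distributions, and $\Lambda$ is a Radon measure. Since $\varepsilon$ is arbitrary, $\Lambda^+$ vanishes on Lebesgue null sets and on $\{\chi=0\}$.

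\smallskip
\emph{Step 3. The set $\{\chi>0\}$.} Up to a null set, $\{\chi>0\}$ is covered in the chart by countably many products $B\times S$. Here $y_0\in\cB$, $B$ is a ball in $(y_0+\cC)\cap\cB$, and $S=\{t\in\cI:\chi(y_0,t)>0\}$. Fix one of them, and let $\zeta\ge0$ be supported in $B$.

For a.e.\ $t\in S$ we have $z(t)\in H^1(B)$ and $W(t)=z(t)^2$ in $B$. For good $s<t$, since $W(s)\ge z(s)^2$,
$$
\begin{aligned}
\int\zeta\,(W(t)-W(s))&\le2\int\zeta z(t)\,(z(t)-z(s))\\
&=2\int_s^t\!\!\int\Big(-(\chi\nabla z)(r)\cdot\nabla(\zeta z(t))+\zeta z(t)(\bar f-\bar g)(r)\Big)\dd x\dd r .
\end{aligned}
$$
Divide by $t-s$ and use Lebesgue's differentiation theorem for functions with values in $L^2(B)$. For a.e.\ $t\in S$ we find
$$
\limsup_{s\uparrow t}\frac{\Lambda(\zeta;s,t)}{t-s}\le-2\int\zeta\,(\chi|\nabla z|^2)(t)\le0 .
$$
The time marginal of $\zeta\Lambda$ therefore has nonpositive density a.e.\ in $S$. Its singular part is nonpositive by Step 2. Hence $\int_{B\times S'}\zeta\dd\Lambda\le0$ for all Borel $S'\subset S$ and all such $\zeta$. It follows that $\Lambda\le0$ on $B\times S$. With Step 2 this gives $\Lambda^+=0$.
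\end{proof}

\subsection{The global argument}

\begin{Theorem}\label{thm:uniq}
If $\chi$ is admissible, there is at most one generalized solution with a given datum, and it does not depend on $\theta$.
\end{Theorem}

\begin{proof}
Let $u$ and $v$ have the same datum. Let $0\le\varphi\in C_c^\infty(\R^N\times\R_+)$, and take $\xi_\delta$ as in \eqref{eq:cutoff} for $A=\Sigma\cap\supp\varphi$. By Proposition \ref{prop:kato}, $\Lambda(\varphi(1-\xi_\delta))\le0$. Since $W$, $z$, $f$ and $g$ are bounded and $\chi\nabla z\in L^2$, we have $|\Lambda(\varphi\xi_\delta)|\le C\sqrt\delta$. So $\Lambda\le0$ in all of $\R^N\times\R_+$.

By \eqref{eq:initial}, $W(t)\to0$ in $L^1_{\rm loc}$ as $t\to0$. We test with cut-offs in space that increase to $1$ and whose gradients tend to zero uniformly. As $z,\chi\nabla z\in L^2(\R^N\times(0,t))$, we get for a.e.\ $t$
$$
\int W(t)\le2\int_0^t\!\!\int\av{(u-v)(f-g)}=2\int_0^t\!\!\iint K(x,y,r)\big(z(x)z(y)-W(x)\big)\dd y\dd x\dd r .
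$$
The right-hand side is nonpositive, because $K$ is symmetric and $z^2\le W$. Hence $W=0$. Taking for $v$ an independent copy of $u$ shows that $u$ does not depend on $\theta$.
\end{proof}

\section{Existence and stability}\label{sec:exist}

\subsection{Weak limits}

\begin{Lemma}\label{lem:limit}
Let $\chi_n\rightharpoonup\chi$ weakly-$*$. Let $\Sigma'$ be a closed set that is $\cP^N$-null or has null projection on the time axis. Assume that each point outside $\Sigma'$ has a chart common to $\chi$ and to all $\chi_n$ with $n$ large. Let $u_n$ be solutions for the weights $\chi_n$, with the same datum $u_0$, such that
\begin{equation}\label{eq:bounds}
\|u_n\|_{L^\infty}\le\|u_0\|_{L^\infty},\quad\|u_n(t)\|_{L^2}\le\|u_0\|_{L^2},\quad\iint\chi_n|\nabla u_n|^2\le\|u_0\|_{L^2}^2 .
\end{equation}
Then there is a generalized solution $u$ for $\chi$, with the same bounds, such that along a subsequence:
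\begin{itemize}
\item $\beta(u_n)\rightharpoonup\av{\beta(u)}$ for every continuous $\beta$;
\item $\chi_n\nabla u_n\rightharpoonup\chi\nabla u$ in $L^2$;
\item $\int\zeta u_n(t)\to\int\zeta\bar u(t)$ locally uniformly in $t$, for every $\zeta\in L^1(\R^N)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Take a subsequence that generates a Young measure, and let $u(x,t,\theta)$, $\theta\in(0,1)$, be its quantile function. This gives the first convergence. The third follows from the weak formulation and the Arzel\`a--Ascoli theorem.

We use a standard compensation principle, see \cite[Lemma 5.1]{PLL}. Suppose that $h_n\rightharpoonup h$ is bounded in $L^\infty$ and equicontinuous in $L^1_{\rm loc}$ under translations in space. Then
\begin{equation}\label{eq:product}
\beta(u_n)h_n\rightharpoonup\av{\beta(u)}h\quad\text{for every continuous }\beta .
\end{equation}
Indeed, we may assume that $\beta$ is a difference of smooth convex functions. By \eqref{eq:entropy}, a fixed spatial mollification of $\beta(u_n)$ is then bounded in $BV_{\rm loc}$ and converges strongly. The error made in mollifying is uniformly small, because the mollifier can be moved onto $h_n$ and the test function.

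\smallskip
\emph{The local region.} In a common chart, for small $y\in\cC$,
$$
\begin{aligned}
|(\chi_nu_n)(x+y)-(\chi_nu_n)(x)|\le{}&C\big(\chi_n(x+y)-\chi_n(x)\big)\\
&+|y|\int_0^1(\chi_n|\nabla u_n|)(x+sy)\dd s .
\end{aligned}
$$
The integral of the right-hand side over a smaller cylinder is $O(|y|)$. Every vector is a difference of two vectors of $\cC$ of comparable length. So \eqref{eq:product} applies to $h_n=\chi_n$ and to $h_n=\chi_nu_n$. The first choice gives $\chi_nu_n\rightharpoonup\chi\bar u$ and $\chi_nu_n^2\rightharpoonup\chi\av{u^2}$. The second gives $\chi_nu_n^2\rightharpoonup\chi\bar u^2$. Hence $u$ does not depend on $\theta$ where $\chi>0$.

\smallskip
\emph{The flux.} Let $\chi_n^\delta(x,t)=\int\chi_n(x-\delta y,t)\psi(y)\dd y$, and define $\chi^\delta$ in the same way. These functions are smooth in $x$ and supported in the corresponding local regions. Moreover $\chi_n^\delta\le\chi_n$, and $\iint(\chi_n-\chi_n^\delta)\le C\delta$ locally. For a test field $\Psi$ supported in the chart and $\beta\in C^1$, \eqref{eq:product} gives
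\begin{equation}\label{eq:flux}
\iint\chi_n^\delta\nabla\beta(u_n)\cdot\Psi=-\iint\beta(u_n)\dv(\chi_n^\delta\Psi)\to-\iint\av{\beta(u)}\dv(\chi^\delta\Psi).
\end{equation}
For $\beta(u)=u$ the limit is at most $\|u_0\|_{L^2}(\iint\chi^\delta|\Psi|^2)^{1/2}$. Thus $u(t)\in H^1_{\rm loc}(\{\chi^\delta(t)>0\})$ for a.e.\ $t$, and $\iint\chi^\delta|\nabla u|^2$ is bounded. Letting $\delta\to0$, we see that in the chart $u(t)\in H^1_{\rm loc}(\Omega_\ell(t))$ and $\chi|\nabla u|^2$ is integrable. The limit in \eqref{eq:flux} then equals $\iint\chi^\delta\nabla\beta(u)\cdot\Psi$.

Replacing $\chi_n^\delta$ by $\chi_n$ on the left of \eqref{eq:flux} costs $O(\sqrt\delta)$, by \eqref{eq:bounds} and the Cauchy--Schwarz inequality. Hence $\chi_n\nabla\beta(u_n)\rightharpoonup\chi\nabla\beta(u)$ in every chart, and so everywhere, since $\Sigma'$ is Lebesgue null. The last bound in \eqref{eq:bounds} passes to the limit because $(\chi,G)\mapsto|G|^2/\chi$ is convex and lower semicontinuous.

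For a.e.\ $t$ the slice of $\Sigma'$ at time $t$ is removable for bounded $H^1$ functions. Indeed, either it is empty, or, along a subsequence, the cut-offs $\xi_\delta(\cdot,t)$ of \eqref{eq:cutoff} tend to zero in $H^1$. So $u(t)\in H^1_{\rm loc}(\Omega_\ell(t))$ globally.

\smallskip
\emph{The nonlocal term.} It has the form $h_n-k_nu_n$, with
$$
\begin{aligned}
h_n&=\alpha\one_\Omega\big[(2-\chi_n)\,J*(\one_\Omega u_n)-J*(\one_\Omega\chi_nu_n)\big],\\
k_n&=\alpha\one_\Omega\big[(2-\chi_n)\,J*\one_\Omega-J*(\one_\Omega\chi_n)\big].
\end{aligned}
$$
We know that $J*(\one_\Omega u_n)$ converges pointwise and that $\chi_nu_n\rightharpoonup\chi\bar u$. So $h_n\rightharpoonup\int K\bar u\dd y$ and $k_n\rightharpoonup\int K\dd y$. Both sequences satisfy the hypothesis of \eqref{eq:product} in each chart. Therefore $\beta'(u_n)(h_n-k_nu_n)\rightharpoonup\av{\beta'(u)f}$, and we can pass to the limit in \eqref{eq:entropy}.
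\end{proof}

\subsection{Existence, comparison and conservation of mass}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\chi_n=\max\{\chi,1/n\}$. This weight has all the charts of $\chi$, and its equation is uniformly parabolic. By Lions' theorem \cite{JLL} it has a unique variational solution $u_n\in L^2_{\rm loc}([0,\infty);H^1(\R^N))$. Testing with $\beta'(u_n)\varphi$ gives \eqref{eq:entropy}. Testing with $\beta'(u_n)$ and using the symmetry of the kernel gives
\begin{equation}\label{eq:beta}
\int\beta(u_n(t))+\int_0^t\!\!\int\beta''(u_n)\chi_n|\nabla u_n|^2\le\int\beta(u_0)
\end{equation}
when $\beta$ is convex, $\beta(0)=\beta'(0)=0$ and $\beta''$ is bounded. This yields \eqref{eq:bounds}, the $L^p$ bounds, and $u_n\ge0$ if $u_0\ge0$.

By Lemma \ref{lem:limit} and Theorem \ref{thm:uniq}, $u_n$ converges in $L^1_{\rm loc}$ to the unique solution $u$. Linearity, comparison and the $L^p$ bounds pass to the limit. For the remaining statements we may assume $u_0\ge0$.

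Take $\beta''(s)=(|s|+R^{-N})^{-1}$ in \eqref{eq:beta}, with $R\ge2$. The right-hand side is at most $C\log R$. By the Cauchy--Schwarz inequality,
$$
\int_0^t\!\!\int_{B(0,2R)}\chi_n|\nabla u_n|\le(C\log R)^{1/2}\Big(\int_0^t\!\!\int_{B(0,2R)}(u_n+R^{-N})\Big)^{1/2}\le C(t\log R)^{1/2},
$$
and the same bound holds for $u$. Test the equation with a cut-off at scale $R$. The flux term is $O(R^{-1}\sqrt{\log R})$, and the nonlocal term tends to $\int_0^t\int L_ru=0$. Hence mass is conserved.

To prove continuity in time, fix $t_*\ge0$ and a chart at $(x,t_*)$. Estimate \eqref{eq:keyB}, together with $\partial_tu=f$ in $O^c$, gives
$$
\|u(t_1)-u(t_0)\|^2_{L^2(F)}\le C(\mu_I+D_I).
$$
The right-hand side tends to zero when $t_0$ and $t_1$ tend to $t_*$ from the same side. So $u$ has strong one-sided limits in $L^2(F)$ at $t_*$, and by weak continuity they equal $u(t_*)$. The slice of $\Sigma$ at $t_*$ is Lebesgue null and $u$ is bounded, so $u\in C([0,\infty);L^1_{\rm loc})$. Since $u\ge0$ and its mass is constant, $u\in C([0,\infty);L^1)$.
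\end{proof}

\subsection{Stability and free boundaries}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
By linearity and the $L^1$ bound we may assume that $u_0$ is bounded and nonnegative. The solutions $u_n$ satisfy \eqref{eq:bounds}. By Lemma \ref{lem:limit} and Theorem \ref{thm:uniq}, $u_n\to u$ in $L^1_{\rm loc}(\R^N\times[0,\infty))$, and $u_n(t)\rightharpoonup u(t)$ locally uniformly in $t$. Conservation of mass gives
\begin{equation}\label{eq:scheffe}
\|u_n(s)-u(t)\|_{L^1}=2\int(u(t)-u_n(s))_+ .
\end{equation}
So, along a subsequence, $u_n(t)\to u(t)$ in $L^1\cap L^2$ for a.e.\ $t$.

By \eqref{eq:slices} with $\beta(u)=u^2$ and $\zeta\uparrow1$, the functions $t\mapsto\|u_n(t)\|_{L^2}$ are nonincreasing. They converge a.e., and at $t=0$, to the continuous function $\|u(t)\|_{L^2}$. Hence they converge locally uniformly. If $t_n\to t$, it follows that $u_n(t_n)\to u(t)$ in $L^2$, and then in $L^1$ by \eqref{eq:scheffe}. This is the required uniform convergence. The limit is unique, so the whole sequence converges.
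\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fb}]
The set $\mathcal W$ is compact and metrizable. Indeed, a weak-$*$ limit of its elements has a representative that satisfies \eqref{eq:cone}, namely the upper limit of a sequence of spatial mollifications, set to zero on a null set of times. We extend weights by zero for $t>T$. By Theorem \ref{thm:stab}, the solution map $\mathcal S:\mathcal W\to C([0,T];L^1)$ is continuous. So $\mathcal S\circ\Phi$ is continuous with relatively compact range, and Schauder's theorem gives a fixed point.
\end{proof}

\section{An interface without uniqueness}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Choose $\sigma\in(\frac12,1)$ with $N-1+2\sigma<d$. Let $\mathcal K\subset[0,1]$ be the symmetric Cantor set of ratio $2^{-1/\sigma}$ and $\nu$ its natural probability measure, so that $\nu((t-r,t+r))\le Cr^\sigma$. Let $S$ be the union of the gaps of even generation. Define
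$$
\Omega_\ell(t)=\{x_N<0\}\ \text{ for }t\in S,\qquad\Omega_\ell(t)=\{x_N>0\}\ \text{ for }t\notin S .
$$
Then $\Sigma\subset\Sigma':=\{x_N=0\}\times\mathcal K$, and $\cP^d(\Sigma')=0$. Take $u_0=\phi\one_{\{x_N<0\}}$, where $\phi$ is a product of smooth cut-offs in each variable, all equal to $1$ on $[-1,1]$.

\smallskip
\emph{Two limits.} For $n=2^k$, $k\ge1$, let $\chi_n^\pm$ be the indicator function of $\{x_N<\pm1/n\}$ for $t\in S$, and of $\{x_N>\mp1/n\}$ for $t\notin S$. These weights have a chart at every point. They converge to $\chi$ and satisfy the hypotheses of Lemma \ref{lem:limit}, since $|\mathcal K|=0$. Their solutions $u_n^\pm$ therefore give two generalized solutions $u^\pm$.

Apply Proposition \ref{prop:kato} to two independent copies of $u^\pm$. Then $z=0$, and we get $\partial_tW\le0$ in $\{x_N\ne0\}$. So $W=0$, and $u^\pm$ are solutions in the sense of Definition \ref{def:sol}.

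\smallskip
\emph{The solution $u^-$ keeps its jump.} Smooth the jump of $u_0$ at scale $1/n$, inside $\{|x_N|<1/(2n)\}$, and call the result $u_{0,n}$. The weight $\max\{\chi_n^-,1/j\}$ jumps only where $\partial_{x_N}u_{0,n}=0$. Hence
$$
\big|\dv\big(\max\{\chi_n^-,1/j\}\nabla u_{0,n}\big)\big|\le C+Cn^2/j .
$$
The nonlocal term is bounded as well. By the maximum principle, the corresponding solution differs from $u_{0,n}$ by at most $(C+Cn^2/j)t$. Letting $j\to\infty$ and then $n\to\infty$, and using the $L^1$ bound, we get
\begin{equation}\label{eq:jump}
|u^-(t)-u_0|\le Ct .
\end{equation}

\emph{The solution $u^+$ does not.} Fix a smooth probability density $\varphi$ supported in $(-1,1)^{N-1}\times(\frac12,1)$. For $0<|r|\le1$ put
$$
m_r(t)=\int u_n^+(y',ry_N,t)\varphi(y)\dd y .
$$
Let $t\in\mathcal K$ and $0<r\le1$. Put $I_r=(t-r^2,t+r^2)\cap\R_+$ and $G_r(t)=\int_{I_r}\int\chi_n^+|\nabla u_n^+|^2$. By the weak formulation, the oscillations of $m_{\pm r}$ and $m_{\pm r/2}$ on $I_r$ are at most
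$$
Cr^{-1/2}G_r(t)^{1/2}+Cr^2 .
$$
The interval $I_r$ contains a gap of each parity of length at least $r^2/C$. During one of them $\{x_N<0\}$ is local, and during the other $\{x_N>0\}$ is. Poincar\'e's inequality, averaged over these gaps, shows that $|m_r(t)-m_{r/2}(t)|$ and $|m_{-r}(t)-m_{-r/2}(t)|$ obey the same bound. For $r=1/n$ so does $|m_r(t)-m_{-r}(t)|$, because the strip $\{|x_N|<1/n\}$ is always local.

By Fubini's theorem and \eqref{eq:bounds}, $\int G_r\dd\nu\le Cr^{2\sigma}$. Since $\sigma>\frac12$, we can add over the dyadic scales between $1/n$ and $r$, and we obtain
$$
\|m_r-m_{-r}\|_{L^2(\nu)}\le Cr^{\sigma-1/2}\quad\text{for dyadic }r\in[1/n,1].
$$
The constant does not depend on $n$, and the means converge uniformly on $[0,1]$. So the same bound holds for $u^+$ and all dyadic $r\le1$.

For $u^-$, on the other hand, \eqref{eq:jump} gives $m_{-r}(t)-m_r(t)\ge\frac12$ for all $r\in(0,1]$ and all $t$ in a fixed interval $[0,t_*]$. This interval has positive $\nu$ measure. Hence $u^+\ne u^-$.
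\end{proof}

\section{Comments on possible extensions}\label{sec:comments}

We close with some questions that our results do not answer.

\begin{itemize}
\item Corollary \ref{cor:fb} gives existence only. It also does not cover laws of Stefan type, in which the velocity depends on the traces of $u$ and the cone condition would have to be propagated in time.

\item Theorems \ref{thm:main} and \ref{thm:sharp} identify the critical parabolic dimension of $\Sigma$. They leave open the case in which $\Sigma$ has positive and finite $N$-dimensional parabolic measure.

\item In Section \ref{sec:key} the nonlocal term enters only as a bounded source, and the length $a$ reflects the scaling of the heat equation. Singular kernels, or a $p$-Laplacian in the local region, would require a different length scale.
\end{itemize}

\end{document}
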